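# A Short Proof of the Fragmentation Bounds for B-trees under Batched Insertions

Claude

*Autonomous unpublished manuscript*

## Abstract

How full are the leaves of a B-tree when keys arrive in runs of length $r$ at random positions? Yao settled the case $r=1$, and Bender et al. recently gave a splitting algorithm and a fill guarantee for every $r$. Their analysis of even splitting uses Perron–Frobenius theory, Jordan forms, and three separate estimates, one of them a minimization in three variables. We give a short, self-contained proof of all their guarantees. Convergence comes from a second-moment argument. The bounds for even splitting come from one identity, which writes the average block size as an average of harmonic means. The same identity improves their bound $\ln 2-5r/B$ to $\ln 2-r/(2B)$, where $B$ is the leaf capacity.

## 1 Introduction

A B-tree wastes space because splitting a leaf leaves two partly empty ones. The **block-splitting problem** isolates this effect. Keys arrive online and are kept, in sorted order, in blocks of capacity $B$. A block that overflows is split, and blocks are never merged. The **fill** is the average block size divided by $B$.

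For single insertions at uniformly random ranks, Yao [11] showed that splitting evenly gives a fill of about $\ln 2$. Bender, Bernstein, Cao, Conway, Farach-Colton, Komlós, Shechter and Wein [3] studied **batches**, in which $r$ consecutive keys are inserted at each random rank. They considered three algorithms.

- **Even splitting.** Keys are inserted one at a time, and a block is halved on reaching size $B+1$. As in [3], $B$ is taken to be odd for this algorithm.
- **Deferred even splitting.** When a batch hits a block of size $k$, the $k+r$ keys are shared as equally as possible among $\lceil (k+r)/B\rceil$ blocks.
- **Uneven splitting.** If $k+r>B$, the keys are shared between two blocks of prescribed sizes, given in Section 5.1.

**Results.** We reprove the main result of [3], which is Table 1 of that paper. Write $\alpha=r/B$ and $H_k=1+\frac12+\dots+\frac1k$.

**Theorem 1.** *Fix $B$ and $r$. In rows 1–7 below, the fill converges in probability and in expectation to a constant that satisfies the stated relation. In row 8, the bound holds for the lower limit of the fill on every sequence of batches.*

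| Row | Range of $\alpha$ | Algorithm | Fill | Section |
|---|---|---|---|---|
| 1 | $\left(\frac1{2i},\frac1{2i-1}\right]$, $i\ge1$ | Deferred even | $=2i\alpha\,(H_{2i}-H_i)$ | 6 |
| 2 | $[1/B,\ 0.0058]$ | Even | $\ge\ln2-5\alpha$ | 4.3 |
| 3 | $(0.0058,\ 0.21]$ | Even | $\ge\frac{2(B+1)}{3B+1+2r}$ | 4.3 |
| 4 | $(0.21,\ 7/18]$ | Even | $\ge 7/12$ | 4.3 |
| 5 | $(7/18,\ 1/2]$ | Uneven | $=3\alpha/2$ | 5.1 |
| 6 | $(1/2,\ 2/3]$ | Uneven | $\ge10\alpha/9$, with equality for even $r$ | 5.1 |
| 7 | $(2/3,\ 1]$ | Deferred even | $=\alpha$ | 6 |
| 8 | $(1,\infty)$ | Deferred even | $\ge\max\left\{\frac{\alpha+1/2}{\lceil\alpha+1\rceil},\frac23\right\}$ | 5.2 |

Most of the work in [3] goes into rows 2–4. We obtain all three from one stronger statement.

**Theorem 2.** *Let $B$ be odd and $1\le r\le (B+1)/2$. Under even splitting, the average block size converges in probability and in expectation to a constant that is at least*

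$$\max\Big\{(B+1)\ln 2-\frac r2,\ \ \min\Big\{\frac7{12}(B+1),\ B+1-r\Big\}\Big\}.$$

We also attend to two rounding points. The algorithm in [3] for row 6 uses blocks of size $r/2$, and we cover odd $r$ as well. The lemma in [3] behind row 8 loses an additive $1/B$, which we remove.

**Earlier work.** The model and the algorithms come from [3]. So do two steps that we derive again: the steady-state profile $1/(j(j+r))$, which generalizes Yao's, and the grouping of sizes into arithmetic progressions.

Tracking the probability that an insertion hits each type of leaf is standard in fringe analysis [5], as is viewing the leaves as a Pólya urn [1, 4]. Our convergence lemma is an instance of the law of large numbers for urns [2, 6, 7]. We prove it directly from classical ingredients: Doeblin's contraction (see [8]), Lyapunov's quadratic norm, and the second-moment recursion of Robbins and Monro [10]. Neri and Pinto [9] apply that recursion to urns for which a suitable quadratic form is given. To our knowledge, the use of harmonic means in Lemma 4 is new.

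**Open problems.** Our argument needs a fixed batch size. It does not address the questions in [3] about unknown or varying $r$.

**Paper organization.** Section 2 sets up the model and Section 3 outlines the proof. Section 4 treats even splitting. Sections 5 and 6 prove the remaining rows, mostly with the same two lemmas.

## 2 Preliminaries

### 2.1 Batched random insertions

We follow the conventions of [3]. A sentinel $-\infty$ counts as a key, and a batch that lands between two blocks hits the left one. Each gap thus belongs to the key on its left. When $n$ keys are present, a given block of size $k$, or **$k$-block**, is hit with probability $k/n$.

The structure starts from a first batch of $r$ keys, sentinel included. For even splitting, a first block of any size will do. We observe the structure between batches and write $x_k^n$ for the number of $k$-blocks. The average block size is $n/\sum_k x_k^n$.

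The deferred and uneven algorithms can be run online. The first key of a batch determines the rank of every key at the end of that batch, so the prescribed cuts can be made as overflows occur.

### 2.2 Modeling an algorithm by a rule

A **rule** consists of a set $S\subseteq\{1,\dots,B\}$ and, for each $k\in S$, a list of sizes in $S$ with sum $k+r$. Let $c(k,j)$ be the multiplicity of $j$ in this list, so that

$$\sum_j j\,c(k,j)=k+r.$$

An algorithm **follows** the rule if, after some fixed number of batches, all sizes lie in $S$ and a $k$-block that is hit is replaced by the blocks on its list. The rule is **anchored** at $a\in S$ if $a$ can be reached from every size in $S$ by steps $k\to j$ with $c(k,j)>0$.

For even splitting, write $B=2d-1$ and let $r\le d$. After a split, the rest of the batch enters one half, which grows to at most $d+r-1\le B$ keys. So from its first split onward, the algorithm follows the rule

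$$S=\{d,\dots,2d-1\},\qquad k\to\begin{cases}k+r&\text{if }k+r<2d,\\ (d,\ k+r-d)&\text{otherwise.}\end{cases}$$

Repeated hits cause a split and every split leaves a $d$-block, so this rule is anchored at $d$.

## 3 Technical Overview

Suppose that $x_j^n\approx u_jn$. In expectation, a batch destroys $ju_j$ blocks of size $j$ and creates $\sum_k ku_k\,c(k,j)$ of them. The net gain should be $ru_j$. This suggests the **balance equations**

$$(j+r)\,u_j=\sum_{k\in S}k\,u_k\,c(k,j)\qquad(j\in S).\tag{1}$$

As in [3], there are two tasks.

**Proving convergence.** We track the fraction of keys that lie in blocks of each size. In expectation, a batch moves this distribution by a small step of one fixed Markov chain, and the noise is of second order. This replaces the spectral analysis and matrix-product estimates of Sections 4.1 and 4.2 of [3].

**Bounding the limit.** A block is created with some size $s$ and grows in steps of $r$ until it overflows at some size $t$. The steady-state average size along this progression is an average of weighted harmonic means of $s$ and $t$. Harmonic means increase in both arguments, so we can simply substitute the smallest possible values, $s=d$ and $t=2d$. This replaces the three estimates of Section 4.4 of [3].

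## 4 Analysis of even splitting

### 4.1 Convergence

**Lemma 3.** *If an algorithm follows an anchored rule, then (1) has a nonzero solution $u\ge0$, unique up to scaling. The average block size converges in probability and in expectation to $\sum_j ju_j/\sum_j u_j$.*

*Proof.* Let $p_n(j)=jx_j^n/n$, a probability row vector on $S$. Put $L=B+r+1$ and

$$M(k,j)=\frac{j\,c(k,j)+(L-k-r)\,\mathbf 1_{j=k}}{L}.$$

The matrix $M$ is stochastic and has positive diagonal. With $\pi_j=ju_j$, the equations (1) say exactly that $\pi M=\pi$.

The next batch hits some $k$-block with probability $p_n(k)$. Writing $\mathbb E_n$ for expectation given the past,

$$\mathbb E_n\,x_j^{n+r}=x_j^n-p_n(j)+\sum_k p_n(k)\,c(k,j).$$

Multiplying by $j/(n+r)$ gives

$$\mathbb E_n\,p_{n+r}=(1-\varepsilon_n)\,p_n+\varepsilon_n\,p_nM,\qquad \varepsilon_n=\frac{L}{n+r}.\tag{2}$$

Let $a$ be the anchor. Every entry in column $a$ of $M^{|S|}$ is at least some $\eta>0$. If the entries of $v$ sum to zero, subtracting $\eta$ from that column does not change $vM^{|S|}$. Hence $|vM^{|S|}|_1\le(1-\eta)|v|_1$, and $vM^i\to0$ geometrically. In particular the stationary distribution $\pi$, which exists for every finite chain, is unique.

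On vectors with sum zero we can therefore define a Euclidean norm by $\|v\|^2=\sum_{i\ge0}|vM^i|_2^2$. All norms in finite dimension are equivalent, so for some $\delta\in(0,1)$,

$$\|vM\|^2=\|v\|^2-|v|_2^2\le(1-\delta)\|v\|^2.$$

Apply this to $v=p_n-\pi$, for $n$ large enough that $\varepsilon_n\le1$. By (2) and convexity,

$$\|\mathbb E_n\,p_{n+r}-\pi\|^2\le(1-\delta\varepsilon_n)\,\|p_n-\pi\|^2.$$

One batch changes $p_n$ by $O(1/n)$, so the conditional variance of $p_{n+r}$ is $O(\varepsilon_n^2)$. Thus $e_n=\mathbb E\|p_n-\pi\|^2$ satisfies

$$e_{n+r}\le(1-\delta\varepsilon_n)\,e_n+O(\varepsilon_n^2).$$

For any $\gamma>0$ and all large $n$, this gives $e_{n+r}-\gamma\le(1-\delta\varepsilon_n)(e_n-\gamma)$. The sum of the $\varepsilon_n$ diverges, so $\limsup e_n\le\gamma$. Hence $e_n\to0$.

The average block size is $1/\sum_j (p_n(j)/j)$, a bounded continuous function of $p_n$. It therefore converges in probability and in expectation to its value at $\pi$. ∎

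### 4.2 The average block size along a progression

**Lemma 4.** *Let $u$ solve (1), and let $P=\{s,s+r,\dots,t-r\}\subseteq S$, where $t=s+mr$ and $m\ge1$. Suppose that every size $j\in P\setminus\{s\}$ arises only by growth, meaning that $c(k,j)=\mathbf 1_{k=j-r}$. Then $\sum_{j\in P}ju_j=\mu\sum_{j\in P}u_j$, where*

$$\mu=\frac1m\sum_{\ell=1}^m g\Big(\frac\ell m\Big),\qquad g(\theta)=\Big(\frac{1-\theta}{t}+\frac{\theta}{s}\Big)^{-1}.$$

*Proof.* For $j\in P\setminus\{s\}$, equation (1) reads $(j+r)u_j=(j-r)u_{j-r}$. So $j(j+r)u_j$ equals a constant $C$ on $P$, and

$$\sum_{j\in P}u_j=\frac Cr\Big(\frac1s-\frac1t\Big)=\frac{Cm}{st},\qquad \sum_{j\in P}ju_j=C\sum_{\ell=1}^m\frac1{s+\ell r}.\tag{3}$$

It remains to note that $st/(s+\ell r)=g(\ell/m)$. ∎

### 4.3 Lower bounds

*Proof of Theorem 2.* Partition $S=\{d,\dots,2d-1\}$ into residue classes modulo $r$. Each class is a progression $\{s,\dots,t-r\}$ with $d\le s<d+r$ and $t\ge2d$. Splits produce only sizes below $d+r$, so Lemma 4 applies to every class. By Lemma 3, the limiting average block size is a weighted average of the resulting values $\mu$. It suffices to bound each of them.

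Since $s\ge d$ and $t\ge2d$,

$$g(\theta)\ge\frac{2d}{1+\theta}\qquad(0\le\theta\le1).\tag{4}$$

The function $g$ is convex, being the reciprocal of a positive affine function. So the trapezoid rule overestimates its integral. As $g(0)-g(1)=t-s=mr$, the trapezoid sum with $m$ intervals equals $\mu+r/2$. Therefore

$$\mu+\frac r2\ \ge\ \int_0^1g(\theta)\,d\theta\ \ge\ 2d\ln2.$$

For the other bound, (4) gives $\mu\ge2d\,(H_{2m}-H_m)$. The quantity $H_{2m}-H_m$ increases with $m$, by steps of $\frac1{2m+1}-\frac1{2m+2}$, and equals $7/12$ at $m=2$. So $\mu\ge\frac7{12}\cdot2d$ if $m\ge2$. If $m=1$, then $\mu=s=t-r\ge2d-r$. Since $2d=B+1$, the theorem follows. ∎

*Proof of rows 2–4.* Theorem 2 gives a fill of at least $\frac{B+1}{B}(\ln2-\alpha/2)$, which implies row 2.

The concave function $(\ln2-\alpha/2)(3+2\alpha)$ exceeds $2.01$ at both $\alpha=0$ and $\alpha=0.21$. Throughout that interval the fill is therefore at least

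$$\frac{B+1}{B}\cdot\frac{2}{3+2\alpha}=\frac{2(B+1)}{3B+2r},$$

which implies row 3.

Finally, Theorem 2 gives a fill of at least $7/12$ whenever $\alpha\le5/12$, which implies row 4. ∎

**Remark (the exact limit).** This remark is not needed for Theorem 1. Let $t(s)$ and $C_s$ be the endpoint and the constant of the class that starts at $s$. The map $s\mapsto s'=t(s)-d$ permutes $\{d,\dots,d+r-1\}$. For $s'\ne d$, equation (1) at $s'$ reads

$$C_{s'}=\frac{s'}{s'+d}\,C_s.$$

This determines the ratios of the constants on the cycle through $d$, and forces the constants on all other cycles to vanish. With (3), it gives the limit exactly, answering the first open problem of [3] for $r\le d$. If $d=mr$, only the class of $d$ contributes, and the limit is $(B+1)(H_{2m}-H_m)$. Taking $m=2$ and $m\to\infty$ shows that the constants $7/12$ and $1/2$ in Theorem 2 are best possible.

## 5 Algorithms for larger batches

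### 5.1 Uneven splitting

**Row 5.** For $B/3<r\le B/2$, the rule of [3] is $r\to2r$ and $2r\to(r,2r)$. It is anchored at $r$. Equation (1) at $j=r$ gives $u_r=u_{2r}$. By Lemma 3, the average block size converges to $3r/2$.

**Row 6.** For $B/2<r\le2B/3$, put $h=\lceil r/2\rceil$, $y=r+h$ and $z=2r-h$. Then $h<r<z\le y\le B$. We use the rule

$$h\to y,\qquad r\to(h,z),\qquad y\to(r,y),\qquad z\to(r,z),$$

which is anchored at $r$. For even $r$ we have $y=z$, and this is the rule of [3]. The balance equations are

$$yu_h=ru_r,\qquad 2ru_r=yu_y+zu_z,\qquad ru_y=hu_h,\qquad ru_z=ru_r.$$

They are solved by $(u_h,u_r,u_y,u_z)=(r,y,h,y)$. When $y=z$, add the last two equations and the last two weights. By Lemma 3, the average block size converges to

$$\frac{hr+ry+yh+zy}{r+2y+h}=\frac{hr+3ry}{3y}=r\Big(1+\frac h{3y}\Big).$$

Since $h/y\ge1/3$, this is at least $10r/9$, with equality for even $r$. ∎

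### 5.2 Deferred even splitting for large batches

**Row 8.** Each batch adds $r$ keys and at most $\lceil\alpha\rceil$ blocks, so the fill is always at least $\alpha/\lceil\alpha\rceil$. This is at least $(\alpha+1/2)/\lceil\alpha+1\rceil$, because $2\alpha\ge\lceil\alpha\rceil$. It is also at least $2/3$ when $\alpha\ge4/3$.

It remains to obtain $2/3$ for $1<\alpha<4/3$. Here every batch produces two or three blocks, each of size at least $B/2$. Call a block *short* if it has fewer than $2B/3$ keys. Consider a batch after the first, hitting a $k$-block.

- A two-way split gives blocks of size at least $(k+r-1)/2\ge3B/4$.
- A three-way split has $k+r\ge2B+1$. It gives a short block only if the three sizes are $\frac{2B-1}3,\frac{2B+2}3,\frac{2B+2}3$.

So each such batch removes one block, and creates at least two blocks that are not short and at most one that is. Apart from the two initial blocks, the short blocks therefore never outnumber the others. If any of them exist, each is $1/3$ below $2B/3$, and by integrality each of the others is at least $2/3$ above it. The average size is thus at least $2B/3$. The two initial blocks do not affect the lower limit. ∎

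## 6 Deferred even splitting for smaller batches

**Rows 1 and 7.** Suppose that $(2i-1)r\le B<2ir$. A block grows through the multiples of $r$ until it reaches $2ir\le 2B$, and it then becomes two blocks of size $ir$. So the algorithm follows a rule on $S=\{ir,(i+1)r,\dots,(2i-1)r\}$ that is anchored at $ir$.

This set is a single progression, with $s=ir$, $t=2ir$ and $m=i$. Hence $g(\theta)=2ir/(1+\theta)$. By Lemmas 3 and 4, the average block size converges to

$$\sum_{\ell=1}^i\frac{2ir}{i+\ell}=2ir\,(H_{2i}-H_i).$$

This proves row 1, and the case $i=1$ contains row 7. The proof of Theorem 1 is complete. ∎
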